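\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PP}{\mathbf{P}}

\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\begin{document}
\title{Okounkov bodies and polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the generic infinitesimal Okounkov body of an ample divisor,
taken at a very general point, need not be a polytope. Such divisors exist in
every birational class of dimension at least three. We also show that every
big and nef divisor has a flag for which its Okounkov body is a rational
simplex, answering a question of Anderson-K\"uronya-Lozovanu.
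\end{abstract}

\section{Introduction}
Let $L$ be a big divisor on a complex projective variety $X$ of dimension $n$.
A flag of subvarieties determines a convex body in $\mathbf{R}^n$, the Okounkov
body of $L$, which records how the sections of multiples of $L$ vanish along
the flag (see Lazarsfeld-Musta\c{t}\u{a}~\cite{LM} and
Kaveh-Khovanskii~\cite{KK}). It generalizes the moment polytope of a toric
variety, and a basic problem is to decide when it is again a polytope. On
smooth surfaces it always is, by K\"uronya-Lozovanu-Maclean~\cite{KLM}. In
higher dimensions there are non-polyhedral examples in \cite{LM,KLM}, obtained
from specially chosen flags. In this paper we study what happens for the
generic choice of flag, and for the best one.

For the generic choice, one blows up a very general point of $X$ and takes a
very general linear flag in the exceptional divisor. By
\cite[Proposition 5.3]{LM} the resulting body depends only on $(X,L)$, and we
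call it the \emph{generic infinitesimal body}. It is known to be quite
constrained. Fulger-Lozovanu~\cite{FL1} showed that it has a Borel-fixed shape,
and that it lies between a simplex and a polytope determined by its widths. It
has been computed for products of curves by Fulger-Lozovanu~\cite{FL2} and
Lu~\cite{Lu}. To our knowledge it was not known whether it is a polytope for
every ample $L$. Our main result, proved in Section~\ref{sec:general}, says that
this fails in every birational class of dimension at least three.

\begin{thmA}
Every projective variety of dimension $n\geqslant 3$ is birational to a smooth
projective variety $X$ with an ample divisor $L$ whose generic infinitesimal
body is not a polytope. In fact, at a very general point of $X$ no
infinitesimal Okounkov body of $L$ is a polytope.
\end{thmA}

To prove this we consider the filtration of the section ring by the order of
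vanishing at the point. The distribution of its concave transform, in the
sense of Boucksom-Chen~\cite{BC}, does not depend on a flag, and it is piecewise
polynomial if some infinitesimal body is a polytope. We arrange that a section
vanishing to high order at a general point must vanish along the fiber of a
pencil through that point, and consequently along a fixed divisor $V$. As in
Cutkosky's example~\cite{Cut}, the multiplicity along $V$ is then governed by a
curved piece of the boundary of the nef cone of $V$.

For an arbitrary birational class we rely on the recent work of
OpenAI~\cite{OA1,OA2} on multipoint Seshadri constants, in the form given by
Ito~\cite{Ito}. In Section~\ref{sec:example} we give an explicit rational
threefold for which only classical tools are needed.

As for the best choice of flag, Anderson-K\"uronya-Lozovanu~\cite{AKL} asked
whether a big divisor has some Okounkov body which is a rational polytope. They
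obtained a rational simplex for divisors with finitely generated section ring,
and for big divisors on surfaces, and they posed the case of big and nef
divisors in dimension at least three as an open question. We settle this case in
Section~\ref{sec:nef}.

\begin{thmB}
If $L$ is a big and nef divisor on a projective variety $X$, then there is an
admissible flag on $X$ for which the Okounkov body of $L$ is a rational
simplex.
\end{thmB}

\noindent The proof also covers big divisors with a rational Zariski
decomposition on a birational model. It does not decide the question for an
arbitrary big divisor of rational volume. As a consequence of Theorem B, the
theorem of \cite{OA1,OA2} extends from ample divisors to big and nef ones.

\section{Okounkov bodies and Seshadri constants}\label{sec:prelim}
An admissible flag is a chain $X=Y_0\supset\ldots\supset Y_n=\{p\}$ of
irreducible subvarieties, where $Y_i$ has codimension $i$ and is smooth at $p$.
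For a non-zero section $f$ of $kL$, let $\nu_1(f)$ be its order along $Y_1$.
Dividing by this power of a local equation of $Y_1$, restricting to $Y_1$ and
repeating, we obtain $\nu(f)\in\mathbf{Z}^n$. The Okounkov body
$\Delta_{Y_\bullet}(L)$ is the closure of the set of all vectors $\nu(f)/k$. It
is convex, and by \cite[Theorem 2.3]{LM}
\begin{equation}\label{eq:LM}
n!\,\mathrm{Vol}(\Delta_{Y_\bullet}(L))=\vol(L).
\end{equation}
We write $\Delta(a_1,\ldots,a_n)$ for the simplex
$\{\nu_i\geqslant0,\ \sum\nu_i/a_i\leqslant1\}$, and we use the same symbol for
a divisor class and for its pullbacks.

\subsection{Vanishing at a point}
Let $x$ be a smooth point of $X$, and $E$ the exceptional divisor of the blowup
at $x$. By an \emph{infinitesimal Okounkov body} at $x$ we mean the body of $L$
for any admissible flag on the blowup with $Y_1=E$. Set
\[ v_x(t)=\vol(L-tE). \]

\begin{lem}\label{lem:criterion}
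Suppose that $v_x$ is positive on an open interval $I\subset(0,\infty)$, and is
not a polynomial on any open subinterval of $I$. Then no infinitesimal Okounkov
body of $L$ at $x$ is a polytope.
\end{lem}
\begin{proof}
Let $\Delta$ be such a body and let $t\in I$ be rational. The vectors $\nu(f)/k$
with first coordinate at least $t$ are the translates by $(t,0,\ldots,0)$ of the
corresponding vectors for $L-tE$. Their closure lies between
$\Delta\cap\{\nu_1>t\}$ and $\Delta\cap\{\nu_1\geqslant t\}$. By \eqref{eq:LM}
and continuity,
\begin{equation}\label{eq:slice}
v_x(t)=n!\,\mathrm{Vol}(\Delta\cap\{\nu_1\geqslant t\})\quad\text{for all }t\in I.
\end{equation}
If $\Delta$ is a polytope, then the right hand side is a polynomial between any
two consecutive values of $\nu_1$ at the vertices.
\end{proof}

\subsection{Multipoint Seshadri constants}
For a nef divisor $A$ on a projective variety of dimension $d\geqslant2$, let
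$\epsilon(A;r)$ be the largest $w$ such that $A-w(E_1+\ldots+E_r)$ is nef on the
blowup at $r$ very general points. It is at most $(A^d/r)^{1/d}$.

For a finite dimensional space of sections $W$, let $s_r(W)$ be the largest $m$
such that $W$ separates $m$-jets simultaneously at $r$ general points. For a
finite set $S\subset\mathbf{Z}^d$, let $M(S)$ be the span of the monomials with
exponents in $S$, as functions on the torus. For a convex body
$P\subset\mathbf{R}^d$ one defines
\[ \epsilon(P;r)=\lim_{k\to\infty}\frac1k\, s_r\big(M(kP\cap\mathbf{Z}^d)\big). \]
This is homogeneous of degree one in $P$, and if $P$ is the moment polytope of
an ample $\mathbf{Q}$-divisor $A$ on a toric variety, then
$\epsilon(P;r)=\epsilon(A;r)$ (see \cite[Section 2]{Ito}). We need the following
results.

\begin{thm}[\cite{OA1,OA2,Ito}]\label{thm:input}
Let $d\geqslant2$.
\begin{enumerate}
\item If $A$ is very ample and $r\geqslant3^dA^d$, then
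$\epsilon(A;r)=(A^d/r)^{1/d}$.
\item Let $\nu(f)$ be the exponent of the lowest term of $f$, for some local
coordinates at a smooth point and some monomial order. Then
$s_r(W)\geqslant s_r(M(\nu(W\setminus\{0\})))$.
\item If $a_1,\ldots,a_d\geqslant3w>0$ and $a_1\cdots a_d=rw^d$, then
$\epsilon(\Delta(a_1,\ldots,a_d);r)=w$.
\end{enumerate}
\end{thm}

\noindent The first two statements are contained in Theorem 1.1 and
Proposition 3.4 of \cite{Ito}. For the third, Proposition 8.1 there says that
replacing two side lengths $a\geqslant2w$ and $b\geqslant3w$ by $w$ and $ab/w$
does not increase $\epsilon(\,\cdot\,;r)$. After $d-1$ such steps we reach
$w\Delta(1,\ldots,1,r)$, whose constant is $w$ by \cite[(1.5)]{Ito}. The
opposite inequality is the volume bound.

\section{An example}\label{sec:example}
This section does not use Theorem~\ref{thm:input}. Let $\Lambda\subset\PP^2$ be
a line, and choose very general points $q_1,\ldots,q_9$ on a smooth curve of
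bidegree $(2,2)$ in $\PP^1\times\Lambda$. Let $X$ be the blowup of
$\PP^1\times\PP^2$ at these points, with exceptional divisors $G_i$, and let
$V$ be the strict transform of $\PP^1\times\Lambda$. Write $F$ and $H$ for the
hyperplane classes of $\PP^1$ and $\PP^2$, and set
\[ L=3H+aF-2(G_1+\ldots+G_8)-G_9. \]
The $q_i$ lie in distinct fibers over $\PP^1$, so $L$ is ample on every fiber.
We fix an integer $a\geqslant6$ large enough that $L$ is ample.

\begin{prop}\label{prop:example}
Let $x\in X$ be any point outside $V$ and the nine reducible fibers. There is a
polynomial $R$ such that
\[ v_x(a-u)=R(u)+\frac{(9u^2+16)^{3/2}}{162}>0\quad\text{for }1<u<\frac52. \]
In particular no infinitesimal Okounkov body of $L$ at $x$ is a polytope.
\end{prop}
\begin{proof}
Choose coordinates with $\Lambda=\{z_2=0\}$, such that $x$ is the point
$[0:0:1]$ in the fiber $\{\tau=0\}$. A section of $k(3H+aF)$ can be written as
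$\sum_j z_2^{3k-j}g_j$, where $g_j$ is a section of $jH+kaF$ on
$\PP^1\times\Lambda$. Its order at $q_i$ is $\min_j(3k-j+\ord_{q_i}g_j)$, and
its order at $x$ is $\min_j(j+\ord_{\tau=0}g_j)$. All the vanishing conditions
can therefore be imposed on the $g_j$ separately. Since $a-u\geqslant3$, summing
over $j=ky$ and letting $k\to\infty$ gives
\begin{equation}\label{eq:integral}
v_x(a-u)=3\int_0^3\vol_V(D_y)\,dy,
\end{equation}
where, with $(c)_+=\max\{c,0\}$,
\[ D_y=yH+(u+y)F-(y-1)_+(G_1+\ldots+G_8)-(y-2)_+G_9. \]

Let $\Gamma\subset V$ be the strict transform of the $(2,2)$-curve. It is
anticanonical, and $\Gamma^2=-1$. We claim that a class $P$ in the closed
positive cone of $V$ with $P\cdot\Gamma=0$ is nef. This is a standard fact about
anticanonical surfaces (compare Harbourne~\cite{Har}), and we recall the
argument. By the Hodge index theorem we need only consider irreducible curves
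$C\ne\Gamma$ with $C^2<0$. By adjunction either $C\cdot\Gamma=0$, or
$C\cdot\Gamma=1$ and $C^2=-1$. In the first case $\mathcal{O}_\Gamma(C)$ is
trivial. Since the $q_i$ are very general, the class of $C$ is then pulled back
from $\PP^1\times\Lambda$, contradicting $C^2<0$. In the second case $C+\Gamma$
is effective of square zero, so $P\cdot C=P\cdot(C+\Gamma)\geqslant0$.

For $y\geqslant2$ we have
\[ D_y\cdot\Gamma=2u-5y+10,\qquad D_y^2=2uy-7y^2+20y-12. \]
The first expression vanishes at $y_0=2+2u/5\in(2,3)$, where
$D_{y_0}^2=2(y_0-2)(3-y_0)>0$. So $D_{y_0}$ is nef by the claim. The classes
$D_0$, $D_1$ and $D_2=\Gamma+G_9+uF$ are also nef, so by convexity $D_y$ is nef
for $0\leqslant y\leqslant y_0$. This range contributes a positive polynomial in
$u$ to \eqref{eq:integral}.

For $y\geqslant y_0$ let $P_y=D_y+(D_y\cdot\Gamma)\Gamma$. Then
$P_y\cdot\Gamma=0$, and
\[ P_y^2=18\big((y-c)^2-h^2\big),\quad\text{where }
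c=\frac{9u+40}{18},\quad h=\frac{\sqrt{9u^2+16}}{18}. \]
Since $P_{y_0}^2>0$ and $P_3^2=2(2u-5)(u-1)<0$, the root $y_1=c-h$ lies in
$(y_0,3)$. For $y_0\leqslant y\leqslant y_1$ the class $P_y$ is in the closed
positive cone, so it is nef, and it is the positive part of the Zariski
decomposition of $D_y$. For $y>y_1$ we have
$P_{y_1}\cdot D_y=-18h(y-y_1)<0$, so $D_y$ is not big. The remaining part of
\eqref{eq:integral} is therefore
\[ 3\int_{y_0}^{c}P_y^2\,dy+3\int_c^{c-h}P_y^2\,dy. \]
The first term is a polynomial in $u$, and the second is
$36h^3=(9u^2+16)^{3/2}/162$. The last assertion follows from
Lemma~\ref{lem:criterion}.
\end{proof}

\section{The body at a very general point}\label{sec:general}
We now turn to Theorem A. Throughout this section $n\geqslant3$ and $d=n-1$. The
splitting used in the example is not available in general. We replace the
fibers $\PP^2$ by varieties whose Seshadri constant at one point is as large as
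the volume allows.

\begin{lem}\label{lem:fibration}
Every projective variety $Z$ of dimension $n$ is birational to a smooth
projective variety $W$ with a finite morphism $g:W\to\PP^1\times\PP^d$ of
degree $e^d$, for some integer $e$, with the following property. Let $H$ be the
hyperplane class of $\PP^d$. For very general $x\in W$, the fiber $S$ of
$W\to\PP^1$ through $x$ is smooth and irreducible, and $H-eE$ is nef on the
blowup of $S$ at $x$.
\end{lem}
\begin{proof}
We can assume that $Z$ is smooth. Let $A$ be very ample, and let
$S_0\in|NA|$ be smooth, with $N$ so large that $\rho=4^dNA^n$ satisfies
$h^0(Z,NA)\geqslant\rho+1$. Choose very general points $p_1,\ldots,p_\rho$ on
$S_0$. By Theorem~\ref{thm:input}(1) we have $\epsilon(A|_{S_0};\rho)=1/4$ and
$\epsilon(A|_{S_0};\rho-1)>1/4$. So on the blowup of $S_0$ at the first
$\rho-1$ points the class
\[ H_0=4A-E_1-\ldots-E_{\rho-1} \]
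is ample, with $H_0^d=1$, and after blowing up $p_\rho$ the class $H_0-E_\rho$
is nef.

By the choice of $N$ there is a pencil in $|NA|$ containing $S_0$, all of whose
members pass through $p_1,\ldots,p_{\rho-1}$. Its total space is birational to
$Z$. Over a small affine neighborhood $U\subset\PP^1$ of the point
corresponding to $S_0$, blowing up the constant sections $p_1,\ldots,p_{\rho-1}$
gives a smooth family on which $H_0$ is relatively ample. A class which is nef on
one fiber of a family is nef on a very general fiber
\cite[Proposition 1.4.14]{Laz}. So $H_0-E$ is nef on the blowup of the fiber
at a very general point of the total space.

Embed this family in $U\times\PP^M$ using a multiple of $H_0$. Take its closure
in $\PP^1\times\PP^M$, and resolve singularities by blowups over
$\PP^1\setminus U$. On the resulting variety $W'$, a large multiple of
$\mathcal{O}(1,1)$ minus a suitable exceptional divisor is ample. Passing to a
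multiple we obtain a divisor $H'$ which is twice a very ample one, and which
restricts to $eH_0$ on the fibers over $U$, for some $e$.

Take $n$ general members of $|H'|$. They meet transversally in finitely many
points, and these lie in distinct fibers. Indeed, the first $d$ members cut out
an irreducible curve dominating $\PP^1$. The pairs of distinct points of this
curve lying in a common fiber form a family of dimension at most one, and each
pair imposes two conditions on the last member. Let $W$ be the blowup of $W'$ at
these points. The $n$ sections, together with the map to $\PP^1$, define a
morphism $g:W\to\PP^1\times\PP^d$, which embeds each exceptional divisor. Any
other curve contracted by $g$ would come from a curve $C$ in a fiber of $W'$,
with $H'\cdot C=\mathrm{mult}_qC$ for a single point $q$. This is impossible
since $H'$ is twice a very ample divisor. So $g$ is finite, and its degree is
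$(eH_0)^d=e^d$.
\end{proof}

The following is a more precise form of Theorem A.

\begin{thm}\label{thm:main}
Every projective variety of dimension $n\geqslant3$ is birational to a smooth
projective variety $X$ with an ample $\mathbf{Q}$-divisor $L$ having the
following property. There are positive integers $a,e,r$ such that for very
general $x\in X$ and all $y\in[\frac34,1]$,
\begin{equation}\label{eq:formula}
v_x\left(a+ey-\frac{r(y-\frac23)^d}{y^{d-1}}\right)
=re^d\left(y-\frac23\right)^d\left(y+\frac{2d}3\right)-(ey)^n.
\end{equation}
Moreover no infinitesimal Okounkov body of $L$ at such a point is a polytope.
\end{thm}
\begin{proof}
Take $g:W\to\PP^1\times\PP^d$ and $e$ from Lemma~\ref{lem:fibration}, and write
$F$ for the class of a fiber over $\PP^1$. Let $J=[\frac34,1]$, and
\[ \beta(y)=\frac{r(y-\frac23)^d}{y^{d-1}},\qquad\text{so that}\quad
\beta'(y)=\frac{r(y-\frac23)^{d-1}\big(y+\frac23(d-1)\big)}{y^d}. \]
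Fix $r$ so large that on $J$ we have
\begin{equation}\label{eq:beta}
\beta(y)\geqslant ey,\qquad\beta'(y)>e.
\end{equation}

Let $\Lambda\subset\PP^d$ be a general hyperplane. Then $\PP^1\times\Lambda$ is
not contained in the branch locus of $g$, and its preimage is smooth and
irreducible by Bertini's theorem. Choose $dr$ very general points on
$\PP^1\times\Lambda$. They lie in distinct fibers and outside the branch locus.
Let $X_0$ be the blowup of $\PP^1\times\PP^d$ at these points, and $X$ the
blowup of $W$ at their preimages, so that $X$ is smooth and $X\to X_0$ is
finite. On either variety write $G$ for the sum of the exceptional divisors. Let
$V\subset X$ be the strict transform of $g^{-1}(\PP^1\times\Lambda)$, so
$V\sim H-G$.

A fiber of $X_0\to\PP^1$ is either $\PP^d$, or the union of a one point blowup
of $\PP^d$ and an exceptional divisor. So $yH-wG$ is ample on all fibers of
$X_0$, and hence of $X$, whenever $0<w<y$. We can therefore choose an integer
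$a>\beta(1)$ for which
\[ L=H+aF-\tfrac13G \]
is ample. Let us write
\[ D(y,b)=yH+bF-(y-\tfrac23)G, \]
so that $L-(1-y)V\sim D(y,a)$. Since $V$ has degree $e^d$ over the blowup of
$\PP^1\times\Lambda$, for $y>0$ we have
\begin{equation}\label{eq:top}
D(y,b)^d\cdot V=de^dy^{d-1}\big(b-\beta(y)\big).
\end{equation}
For $y\in J$ we have $\beta(y)\geqslant y\geqslant3(y-\frac23)$. So
Lemma~\ref{lem:prism} below shows that
\begin{equation}\label{eq:nefV}
D(y,\beta(y))|_V\text{ is nef for all }y\in J.
\end{equation}
Here we apply the lemma to the countably many rational $y$, using that our
points are very general, and then pass to the limit.

Let $x\in X$ be very general, and let $S$ be the fiber through $x$. Then
$x\notin V$, the fiber $S$ is disjoint from $G$, and $H-eE$ is nef on the strict
transform $\widetilde S$ of $S$. If a non-zero section of $lH$ on $S$ has order
$\mu$ at $x$, then intersecting $lH-\mu E$ with $(H-eE)^{d-1}$ gives
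\begin{equation}\label{eq:order}
\mu\leqslant el.
\end{equation}

Set $t(y)=a+ey-\beta(y)$, which is strictly decreasing on $J$ by
\eqref{eq:beta}. Fix $y_0\in J$, and let $t=t(y_0)$. We claim that any non-zero
section $f$ of $kL$ with $\ord_xf\geqslant kt$ satisfies
\begin{equation}\label{eq:fixed}
\ord_Vf\geqslant k(1-y_0),\qquad\ord_Sf\geqslant k(t-ey_0).
\end{equation}
To see this, write $\ord_Vf=k(1-y)$ and $\ord_Sf=k\sigma$. Dividing $f$ by these
powers of the equations of $V$ and $S$, we get a section of $kD(y,a-\sigma)$
which vanishes identically on neither $V$ nor $S$, and has order at least
$k(t-\sigma)$ at $x$. Restricting it to $S$ and using \eqref{eq:order}, we find
\begin{equation}\label{eq:sigma}
\sigma\geqslant t-ey.
\end{equation}
Restricting it to $V$ shows that $D(y,a-\sigma)|_V$ is effective. Let
$N=D(y_0,\beta(y_0))$. Then $N|_V$ is nef by \eqref{eq:nefV}, and
$N^d\cdot V=0$. Since $D(y,b)$ is an affine function of $(y,b)$, differentiating
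\eqref{eq:top} at $(y_0,\beta(y_0))$ gives
\[ N^{d-1}\cdot D(y,b)\cdot V
=e^dy_0^{d-1}\big(b-\beta(y_0)-\beta'(y_0)(y-y_0)\big) \]
for all $y$ and $b$. This is non-negative for $b=a-\sigma$, while
\eqref{eq:sigma} says that $a-\sigma\leqslant\beta(y_0)+e(y-y_0)$. Hence
\[ \big(e-\beta'(y_0)\big)(y-y_0)\geqslant0. \]
By \eqref{eq:beta} we get $y\leqslant y_0$, and together with \eqref{eq:sigma}
this proves \eqref{eq:fixed}.

Suppose now that $y_0$ is rational, and note that $t-ey_0=a-\beta(y_0)>0$. By
\eqref{eq:fixed}, for sufficiently divisible $k$, multiplication by the equation
of $k(1-y_0)V+k(t-ey_0)S$ identifies the sections of $kP$ with those of
$k(L-tE)$, where
\[ P=D(y_0,\beta(y_0))-ey_0E. \]
So $v_x(t)=\vol(P)$.

Next we check that $P$ is nef. We have
\[ P\equiv y_0V+\tfrac23G+\big(\beta(y_0)-ey_0\big)F+ey_0\widetilde S, \]
and the coefficients are non-negative by \eqref{eq:beta}. A curve on which $P$
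is negative must therefore lie in $V$ or in a fiber over $\PP^1$. On $V$ the
class $P$ is nef by \eqref{eq:nefV}. On the fiber $\widetilde S\cup E$ it equals
$y_0(H-eE)$, which is nef on both components. On the other fibers it equals
$y_0H-(y_0-\frac23)G$, which is ample. Thus $P$ is nef, and
\[ v_x(t)=P^n=e^d\Big(ny_0^d\beta(y_0)-dr(y_0-\tfrac23)^n\Big)-(ey_0)^n. \]
This simplifies to \eqref{eq:formula}, which then holds on all of $J$ by
continuity.

Write $v(y)$ for the polynomial on the right hand side of \eqref{eq:formula}. A
direct calculation gives
\begin{equation}\label{eq:derivative}
v'(y)=-n(ey)^d\,t'(y)>0\quad\text{on }J.
\end{equation}
In particular $v$ is not constant, and $v_x$ is positive on the interior of
$t(J)$. Suppose that $v_x$ agrees with a polynomial $R$ on an open subinterval.
Then $R(t(y))=v(y)$ as rational functions of $y$. Since $d\geqslant2$, the
function $t(y)$ has a pole at $y=0$, whereas $v(y)$ does not. So $R$ is constant,
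which is a contradiction. Lemma~\ref{lem:criterion} now completes the proof.
\end{proof}

Replacing $L$ by $3L$ only dilates its Okounkov bodies, so Theorem A follows.

\begin{rem}
The proof describes a curved part of the generic infinitesimal body explicitly.
Take a linear flag in $E$ whose last point is not on the hyperplane
$\widetilde S\cap E$. If $f$ has order $kt(y)$ at $x$, then by \eqref{eq:fixed}
its leading form is a power of the equation of this hyperplane times a form of
degree at most $key$. So $\nu_2(f)+\ldots+\nu_n(f)\leqslant key$. Comparing
volumes by means of \eqref{eq:slice} and \eqref{eq:derivative}, we see that for
$y$ in the interior of $J$ the slice of the body at $\nu_1=t(y)$ is exactly the
simplex $\Delta(ey,\ldots,ey)$.
\end{rem}

It remains to prove the statement behind \eqref{eq:nefV}. What matters here is
that a single number of points works for a whole interval of polarizations.

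\begin{lem}\label{lem:prism}
Let $y,b,w$ be positive rational numbers with $y,b\geqslant3w$ and
$y^{d-1}b=rw^d$, where $r$ is an integer. Then $yH+bF-wG$ is nef on the blowup
of $\PP^1\times\PP^{d-1}$ at $dr$ very general points, where $G$ is the sum of
the exceptional divisors.
\end{lem}
\begin{proof}
We use the cutting method of Dumnicki~\cite{Dum}. Suppose that
$S',S''\subset\mathbf{Z}^d$ are finite, and that an integral linear function
$\phi$ satisfies $\max_{S'}\phi<\min_{S''}\phi$. Then
\begin{equation}\label{eq:cut}
s_{r'+r''}(M(S'\cup S''))\geqslant\min\{s_{r'}(M(S')),\,s_{r''}(M(S''))\}.
\end{equation}
To see this, compute jets using the operators $z_i\partial/\partial z_i$, and
discard monomials until the two evaluation matrices are square and invertible.
Move the second group of points by the one-parameter subgroup $\tau^\phi$. In
the rows belonging to this group, the column of the exponent $\alpha$ gets
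multiplied by $\tau^{\phi(\alpha)}$. In the Laplace expansion of the combined
determinant along these rows, the highest power of $\tau$ comes only from the
columns $S''$, and its coefficient is non-zero. This proves \eqref{eq:cut}.

In suitable lattice coordinates the moment polytope of $yH+bF$ is the prism
\[ \Pi=\{0\leqslant u_1\leqslant\ldots\leqslant u_{d-1}\leqslant y,\quad
0\leqslant v\leqslant b\}. \]
Let $k$ be sufficiently divisible, put $u_0=0$ and $u_d=ky$, and for
$1\leqslant i\leqslant d$ let
\[ S_i=\Big\{(u,v)\in k\Pi\cap\mathbf{Z}^d\,:\,
\frac by\,u_{i-1}\leqslant v<\frac by\,u_i\Big\}. \]
Fix $i$, and use $v$ together with $\lambda_j=u_j-u_{j-1}$ for $j\ne i$ as affine
lattice coordinates. Over each $\lambda\geqslant0$ with
$|\lambda|=\sum_{j\neq i}\lambda_j\leqslant ky$, the set $S_i$ consists of at
least $\lfloor b(k-|\lambda|/y)\rfloor$ consecutive values of $v$, starting at
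some $v_\lambda\geqslant0$. So $M(S_i)$ contains the polynomials
\[ z^\lambda\zeta^{v_\lambda}(\zeta-1)^l,\qquad
0\leqslant l<\lfloor b(k-|\lambda|/y)\rfloor. \]
In the coordinates $(z,\zeta-1)$ at the point $(0,1)$, their lowest terms have
exponents $(\lambda,l)$. For fixed $0<\theta<1$ and large $k$, these exponents
include all lattice points of $k\theta\Delta(y,\ldots,y,b)$. Parts (2) and (3) of
Theorem~\ref{thm:input} then give $s_r(M(S_i))\geqslant\theta^2wk$ for large
$k$.

For $i<d$ the function $v-bu_i/y$ is negative on $S_i$, and non-negative on
$S_{i+1}\cup\ldots\cup S_d$. Applying \eqref{eq:cut} repeatedly we get
$\epsilon(\Pi;dr)\geqslant\theta^2w$, and we let $\theta\to1$.
\end{proof}

\section{Nef divisors}\label{sec:nef}
For an ample divisor, a simplex is obtained from a flag of complete
intersections \cite{AKL}. If the divisor is only big and nef, then the linear
systems involved can have fixed components, and dividing by their sections
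might introduce poles. The next lemma rules this out. It is a special case of
results of Fulger-Koll\'ar-Lehmann~\cite{FKL}, and we include a short proof.

\begin{lem}\label{lem:poles}
Let $P$ be a big and nef divisor on a smooth projective variety of dimension
$d\geqslant2$. Suppose that $f$ is a rational section of an integer multiple of
$P$, and that each prime divisor $Z$ along which $f$ has a pole satisfies
$P^{d-1}\cdot Z=0$. Then $f$ has no poles.
\end{lem}
\begin{proof}
Write $\mathrm{div}(f)=M-N\sim cP$, where $M$ and $N$ are effective with no
common component, and suppose that $N\neq0$. Let $A$ be ample, and let $k$ be
the largest integer with $P^k\cdot A^{d-1-k}\cdot N>0$. By assumption
$k\leqslant d-2$. Consider the bilinear form
\[ q(\alpha,\alpha')=\alpha\cdot\alpha'\cdot P^k\cdot A^{d-2-k} \]
on divisor classes. It is a limit of forms to which the Hodge index theorem
applies, and $q(P,P)>0$, so it is negative semidefinite on the orthogonal
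complement of $P$. By the choice of $k$ we have $q(P,N)=0$, and so
$q(N,N)=q(M,N)\geqslant0$. It follows that $N$ is in the kernel of $q$,
contradicting $q(A,N)>0$.
\end{proof}

Theorem B is the case $N=0$ of the following result.

\begin{thm}\label{thm:nef}
Let $L$ be a big divisor on a projective variety $X$ of dimension $n$. Suppose
that on a resolution $X_0$ of $X$ we have $L=P+N$, where $P$ is a nef and $N$ an
effective $\mathbf{Q}$-divisor, and that $H^0(X_0,kP)=H^0(X_0,kL)$ for all
sufficiently divisible $k$. Then there are an admissible flag $Y_\bullet$ on $X$
and positive integers $m_i$ such that
\[ \Delta_{Y_\bullet}(L)=\Delta\Big(\frac1{m_1},\ldots,\frac1{m_{n-1}},\,
m_1\cdots m_{n-1}\vol(L)\Big). \]
\end{thm}
\begin{proof}
We construct smooth projective varieties $X_i$ of dimension $n-i$, mapping
birationally onto subvarieties $Y_i\subset X$, such that $P$ is big and nef on
$X_i$. We also choose dense open sets $U_i\subset Y_i$ over which $X_i\to Y_i$
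is an isomorphism. We begin with $Y_0=X$, and with $U_0$ disjoint from the image
of $N$.

Suppose that $X_{i-1}$ has been constructed, and $i\leqslant n-1$. Choose $m_i$
so divisible that $m_iP$ is an integral divisor on $X_0$, that $|m_iP|$ defines a
birational map on $X_{i-1}$, and that its base locus there is the stable base
locus. By Nakamaye's theorem \cite[Theorem 10.3.5 and Lemma 10.3.6]{Laz}, this
locus lies in a proper closed set, each irreducible component $Z$ of which
satisfies $P^{\dim Z}\cdot Z=0$. So the fixed part $B_i$ of the system has
$P^{n-i}\cdot B_i=0$. By Bertini's theorem a general section $s_i$ has divisor
$M_i+B_i$, where $M_i$ is a prime divisor which meets $U_{i-1}$ and is not a
component of $B_i$. Let $X_i$ be a resolution of $M_i$, and let $Y_i$ be its
image in $X$. Choose $U_i\subset U_{i-1}\cap Y_i$ disjoint from the image of
$B_i$. We have
\begin{equation}\label{eq:degrees}
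P^{n-i}\cdot X_i=m_i\,P^{n-i+1}\cdot X_{i-1}>0,
\end{equation}
so $P$ is big on $X_i$, and the induction continues. Finally let $Y_n$ be a point
$p\in U_{n-1}$. The flag is admissible, and $s_i$ is a local equation for $Y_i$
in $Y_{i-1}$ at $p$.

Let $f$ be a non-zero section of $kL$, with $k$ sufficiently divisible, and let
$\nu(f)=(\nu_1,\ldots,\nu_n)$. Removing $kN$, which does not pass through $p$,
gives a section $f_0$ of $kP$ on $X_0$. Put $c_i=k-m_1\nu_1-\ldots-m_i\nu_i$.
Suppose that we have a section $f_{i-1}$ of $c_{i-1}P$ on $X_{i-1}$, whose order
along $M_i$ is $\nu_i$. Then $f_{i-1}/s_i^{\nu_i}$ is a rational section of
$c_iP$ with poles only along $B_i$, so by Lemma~\ref{lem:poles} it is regular.
Its pullback $f_i$ to $X_i$ is a non-zero section of $c_iP$, and it is the
section which computes $\nu_{i+1}$.

In the end $f_{n-1}$ is a non-zero section of $c_{n-1}P$ on the curve $X_{n-1}$,
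vanishing to order $\nu_n$ at $p$. By \eqref{eq:degrees},
\[ \nu_n\leqslant(k-m_1\nu_1-\ldots-m_{n-1}\nu_{n-1})\,m_1\cdots m_{n-1}P^n. \]
Since $P^n=\vol(L)$, this says that $\Delta_{Y_\bullet}(L)$ is contained in the
stated simplex. By \eqref{eq:LM} the two convex bodies have the same volume, so
they are equal.
\end{proof}

\begin{cor}
If $L$ is big and nef on a projective variety of dimension $n\geqslant2$, then
$\epsilon(L;r)=(L^n/r)^{1/n}$ for all sufficiently large $r$.
\end{cor}
\begin{proof}
Let $\Delta$ be the simplex given by Theorem~\ref{thm:nef}, and let
$w=(L^n/r)^{1/n}$. For large $r$, Theorem~\ref{thm:input}(3) gives
$\epsilon(\Delta;r)=w$. The asymptotic form of Theorem~\ref{thm:input}(2), which
is \cite[Theorem 3.2]{Ito}, states that
$\lim_k s_r(H^0(kL))/k\geqslant\epsilon(\Delta;r)$. Suppose that $kL$ separates
$m$-jets at points $p_1,\ldots,p_r$, and that an irreducible curve $C$ passes
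through one of them. Then some section of $kL$ has order at least $m$ at every
$p_i$ and does not vanish on $C$, so
$kL\cdot C\geqslant m\sum_i\mathrm{mult}_{p_i}C$. For very general points we
obtain $L\cdot C\geqslant w\sum_i\mathrm{mult}_{p_i}C$. The same holds for curves
missing the points, since $L$ is nef. So $\epsilon(L;r)\geqslant w$.
\end{proof}

\end{document}
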